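\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\title[Best approximation in Douglas algebras]{The Douglas algebras that admit\\ best approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

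\begin{document}

\begin{abstract}
A closed algebra $B$ between $H^\infty$ and $L^\infty$ has the best approximation property if every $L^\infty$ function has a nearest point in $B$. Axler, Berg, Jewell and Shields proved that $H^\infty+C$ has this property and asked about the other algebras, and Sundberg found one that fails it. We characterize the algebras that have the property. The criterion is a separation condition in the maximal ideal space of $H^\infty$, tested on the closures of interpolating sequences. It follows that $H^\infty$ and $H^\infty+C$ are the only such algebras that are countably generated over $H^\infty$. In particular, $H^\infty[f]$ has the best approximation property if and only if $f\in H^\infty+C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ the unit circle. Let $L^\infty=L^\infty(\T)$ and $C=C(\T)$, and let $H^\infty\subset L^\infty$ be the algebra of bounded analytic functions. The closed unit ball of $L^\infty$ is denoted by $\U$. A {\it Douglas algebra} is a closed algebra $B$ with $H^\infty\subset B\subset L^\infty$, and $I(B)$ stands for the set of inner functions invertible in $B$. By the theorem of Chang \cite{Ch} and Marshall \cite{Ma}, the functions $\ov bh$ with $b\in I(B)$ and $h\in H^\infty$ are dense in $B$. Every Douglas algebra other than $H^\infty$ contains the Douglas algebra $H^\infty+C$. Our general reference is \cite{G}.

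We say that $B$ has the {\it best approximation property} if for each $f\in L^\infty$ there is $g\in B$ with $\|f-g\|_\infty=\dist(f,B)$. For $H^\infty$ this holds by weak-star compactness. Sarason asked whether it holds for $H^\infty+C$. Axler, Berg, Jewell and Shields \cite{ABJS} proved that it does, and they raised the same question for arbitrary Douglas algebras.

Luecking \cite{Lu} reproved their theorem by showing that $(H^\infty+C)/H^\infty$ is an $M$-ideal in $L^\infty/H^\infty$. Further algebras with the property were found by Younis \cite{Y}, by Luecking and Younis \cite{LY}, and in unpublished work of Marshall and Zame. The case where $B/H^\infty$ is an $M$-ideal was studied in \cite{GMYZ} and \cite{Iz}. In the other direction, Sundberg \cite{Su} proved that the property fails for the algebra $H^\infty+{\rm BUC}$ of the real line, which is generated by $H^\infty$ and $e^{-ix}$. This left the problem of deciding which Douglas algebras have the property. To our knowledge, no necessary and sufficient condition has been known. We give one here.

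Some notation is needed to state it. Let $\M$ be the maximal ideal space of $H^\infty$; the disk is dense in $\M$ by the corona theorem. We identify $L^\infty$ with $C(X)$, where $X$ is its maximal ideal space. Each $x\in\M$ has a unique representing measure $\mu_x$ on $X$, and for $f\in L^\infty$ we put
$$f(x):=\int f\,d\mu_x,\qquad \|f\|_x^2:=\int|f|^2d\mu_x,\qquad \Phi_f(x):=\|f\|_x^2-|f(x)|^2.$$
These are continuous functions of $x$. For $z\in\D$, the measure $\mu_z$ is harmonic measure and $f(z)$ is the Poisson integral of $f$. For an inner function $b$, a symbol such as $\{|b|\ge\frac12\}$ refers to the values $|b(x)|$ on $\M$ or on $\D$. The maximal ideal space of $B$ is
$$M(B)=\{x\in\M:\ |b(x)|=1\text{ for all }b\in I(B)\},$$
and the sets $\{|b|\ge\frac12\}$ with $b\in I(B)$ form a base of its neighborhoods. We call a subset of $\M$ {\it $B$-remote} if its closure misses $M(B)$. On such a set, a suitable $b\in I(B)$ is as small as we wish. The notation $z\to M(B)$ always refers to points $z\in\D$.

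Finally, we introduce the {\it local distances}
$$d_x(f,B):=\inf\{\|f-g\|_x:\ g\in B\},\qquad d_x(f):=d_x(f,H^\infty).$$
For instance, $d_x(\ov b)^2=\Phi_b(x)=1-|b(x)|^2$ when $b$ is inner, and $\sup_{z\in\D}d_z(f)$ is the Garsia norm of the antianalytic part of $f$.

The results are stated in Section 2. Section 3 collects some lemmas, and Sections 4 and 5 contain the proofs. Section 6 gives an example that lies outside the reach of $M$-ideals.

\section{Statement of results}

Our main result is the following criterion. Closures are taken in $\M$.

\begin{thm}\label{thm:main}
A Douglas algebra $B$ has the best approximation property if and only if it satisfies this condition:

\smallskip
{\rm (P)} Whenever $f\in L^\infty$, $\eps>0$, $\Lambda\subset\D$ is an interpolating sequence, and $K_1,K_2,\dots$ are compact subsets of
$$\{x\in\ov\Lambda\setminus M(B):\ d_x(f,B)\ge\eps\},$$
the union $\bigcup_nK_n$ is $B$-remote.
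\end{thm}

In topological terms, (P) says that $M(B)$ meets each compact set $\{x\in\ov\Lambda:d_x(f,B)\ge\eps\}$ in a relative $P$-set.

The condition is vacuous if $B$ is dense in $L^2(\mu_x)$ for every $x\notin M(B)$. This is so for $H^\infty+C$, where the points in question are those of $\D$. It is also so for the algebras $B=\{f:f|_S\in H^\infty|_S\}$ of \cite{Y}, where $S\subset X$ is a weak peak set. Indeed, for $x\notin M(B)$ there is a peaking function $g$ with $g|_S=1$ and $g^n\to0$ in $L^2(\mu_x)$, and $(1-g^n)f\in B$ for every $f$.

On the negative side, the criterion shows that Sundberg's example is an instance of a general rule.

\begin{thm}\label{thm:count}
Let $A$ be a Douglas algebra containing $H^\infty+C$, and let $B$ be the closed algebra generated by $A$ and countably many $L^\infty$ functions. If $B\ne A$, then $B$ fails the best approximation property.
\end{thm}

Taking $A=H^\infty+C$, we get the next statement.

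\begin{cor}
The algebra $H^\infty[f_1,f_2,\dots]$ has the best approximation property if and only if all the $f_j$ lie in $H^\infty+C$. In particular, for $b$ inner, $H^\infty[\ov b]$ has the property if and only if $b$ is a finite Blaschke product.
\end{cor}

The sufficiency of (P) rests on a local-to-global principle which needs no special assumption on the algebra.

\begin{thm}\label{thm:local}
Let $A$ be a Douglas algebra containing $H^\infty+C$, and let $f\in L^\infty$. Then $f\in A+\U$ if and only if there are $b_1,b_2,\ldots\in I(A)$ such that, for each $z\in\D$, some $s\in\U$ (depending on $z$) satisfies
\begin{equation}\label{eqn:local}
d_z\big(b_i(f-s)\big)^2\le e^{-i^2}\qquad\text{for all }i\ge1.
\end{equation}
\end{thm}

The proof glues the local solutions by a partition of unity of small mean oscillation. Such partitions go back to Uchiyama \cite{U}, and the averaging over dyadic grids that we use is due to Garnett and Jones \cite{GJ}. The local solutions themselves are built along Brownian paths, a method in this subject that goes back to Varopoulos \cite{V}.

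Both conditions in Theorem \ref{thm:main} hold for $B=H^\infty$. From now on, therefore, all Douglas algebras are assumed to contain $H^\infty+C$.

\section{Some lemmas}

We write $\rho$ for the pseudohyperbolic distance and put $t(z,w):=1-\rho(z,w)^2$. In estimates, $c$ and $C$ denote positive constants, which are absolute unless otherwise indicated.

Each $\mu_x$ satisfies Jensen's inequality, and $L^2(\mu_x)=H^2(\mu_x)\oplus\ov{H^2_0(\mu_x)}$; see \cite{Ho}. For $h\in L^\infty$ and $\ph\in H^\infty$, put
$$\cov_x(h,\ph):=\int h\,(\ph-\ph(x))\,d\mu_x.$$
Then $d_x(h)$ is the supremum of $|\cov_x(h,\ph)|$ over $\|\ph\|_x\le1$, and it suffices to use $\ph$ with $\ph(x)=0$. Equivalently, $d_x(h)^2=\sup_\ph\{2\re\cov_x(h,\ph)-\Phi_\ph(x)\}$. Thus $d_x(h)^2$ is both an infimum and a supremum of continuous functions, so it is continuous on $\M$. For $b$ inner,
\begin{equation}\label{eqn:mult}
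d_x(bh)\le d_x(h)\le d_x(bh)+\|h\|_\infty\sqrt{2\Phi_b(x)},
\end{equation}
because $b$ is within $\sqrt{2\Phi_b(x)}$ of a unimodular constant in $L^2(\mu_x)$. Also, $d_x(h,B)=\inf_{b\in I(B)}d_x(bh)$, which is upper semicontinuous in $x$.

Let $\HH$ be the class of functions on $\D$ that are infima of families of nonnegative harmonic functions. It is stable under infima and convergent sums. Its members satisfy Harnack's inequality, so they are continuous and superharmonic. The functions $z\mapsto d_z(h)^2$ belong to $\HH$ and have nontangential limit $0$ a.e.

\subsection*{Brownian motion}
Let $W$ be Brownian motion, run until its exit time $\tau$ from $\D$. The symbols $\PP_z$ and $\E_z$ refer to the starting point $z$. The hitting time of a set that is never hit is taken to be $\tau$. At $W_\tau$, functions are given their limiting values along the path; in particular, $d$ and $\cov$ vanish there. Applying the maximal inequality to the supermartingales $\Phi_b(W_t)$, $b\in I(B)$, we see that for every $B$-remote set $K\subset\D$,
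\begin{equation}\label{eqn:hit}
\PP_z(W\text{ hits }K)\to0\qquad\text{as }z\to M(B).
\end{equation}

For a stopping time $\sigma\le\tau$, put $V_z(h,\sigma):=d_z(h)^2-\E_z\,d_{W_\sigma}(h)^2$. Then, for $F\in H^\infty$,
\begin{equation}\label{eqn:run}
\big|\cov_z(h,F)-\E_z\cov_{W_\sigma}(h,F)\big|^2\le V_z(h,\sigma)\ \E_z\big[|F(W_\sigma)|^2;\ \sigma>0\big].
\end{equation}
Indeed, let $H$ be the antianalytic part of $h$. Then $\cov_w(h,F)=(HF)(w)-H(w)F(w)$ and $d_w(h)^2=\Phi_H(w)$ for $w\in\D$. By optional stopping, the difference on the left of \eqref{eqn:run} equals $\E_z[(H(W_\sigma)-H(z))F(W_\sigma)]$, while $V_z(h,\sigma)=\E_z|H(W_\sigma)-H(z)|^2$.

Part (a) of the next lemma is essentially due to Chang \cite{Ch}.

\begin{lem}\label{lem:member}
{\rm (a)} A function $h\in L^\infty$ lies in $B$ if and only if $d_y(h)=0$ for all $y\in M(B)$.

{\rm (b)} For each $x\in\M$ there is a probability measure $\lambda$ on $M(B)$ such that, for all $h\in L^\infty$,
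$$h(x)=\int h(y)\,d\lambda(y),\qquad d_x(h,B)^2\le\int d_y(h)^2\,d\lambda(y).$$
\end{lem}

\begin{proof}
For $b\in I(B)$, let $\lambda_{z,b}$ be the distribution of $W_\sigma$, where $\sigma$ is the hitting time of $\{|b|\ge\frac12\}$. Using \eqref{eqn:run} with $F=b^k\ph$ and $\ph(z)=0$, we get
\begin{equation}\label{eqn:push}
d_z(b^kh)\le2^{-k}\|h\|_\infty+\Big(\int d_w(h)^2\,d\lambda_{z,b}(w)\Big)^{1/2}.
\end{equation}
If $d_y(h)=0$ on $M(B)$, the right side is uniformly small for suitable $b$ and $k$. By the theorems of Nehari and Fefferman, $\dist(b^kh,H^\infty)\le C\sup_zd_z(b^kh)$, so $h\in B$. The converse follows from \eqref{eqn:mult}.

For (b), take a weak-star cluster point of $\lambda_{z,b}$ as $z\to x$, and let $k\to\infty$ in \eqref{eqn:push}. Then take a cluster point along $I(B)$, directed by divisibility.
\end{proof}

\begin{lem}\label{lem:axler}
Given $h_1,h_2,\ldots\in L^\infty$, there is an inner function $u$ such that, for each $j$, we have $uh_j\in H^\infty+C$ and $d_z(h_j)\to0$ as $|z|\to1$ within $\{|u|\ge\frac12\}$.
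\end{lem}

\begin{proof}
By Axler's theorem \cite{Ax}, there are Blaschke products $u_j$ with $u_jh_j\in H^\infty+C$. Remove finitely many zeros from each power $u_j^k$, so that the product $u$ of what remains, over all $j$ and $k$, converges. Then $uh_j\in H^\infty+C$, and $|u_j(z)|\to1$ as $|z|\to1$ within $\{|u|\ge\frac12\}$. Now apply \eqref{eqn:mult}.
\end{proof}

\subsection*{Carleson sets}
For a dyadic arc $J\subset\T$ of normalized length $|J|$ and center $\zeta_J$, put $z_J=(1-|J|)\zeta_J$ and
$$R_J=\{r\zeta:\ \zeta\in J,\ |J|/2<1-r\le|J|\},\qquad Q_J=\bigcup_{K\subset J}R_K.$$
A family $\J$ of dyadic arcs is {\it Carleson} if $\sum_{J\in\J,\,J\subset I}|J|\le C_0|I|$ for all dyadic $I$. A set $\Gamma\subset\D$ is {\it Carleson} if the arcs $J$ with $R_J\cap\Gamma\ne\emptyset$ form a Carleson family. For a Carleson family, $\{z_J\}$ is an interpolating sequence, and
\begin{equation}\label{eqn:weak}
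\sum_{J\in\J:\ p(z_J)\ge a}t(z,z_J)\le C\,\frac{p(z)}a\qquad(p\in\HH,\ z\in\D,\ a>0),
\end{equation}
where $C$ depends only on $C_0$. For harmonic $p$, this is the weak type Carleson embedding theorem after $z$ is moved to the origin. The general case follows by taking infima. Since disjoint arcs form a Carleson family, we have in particular
\begin{equation}\label{eqn:max}
\Big|\bigcup\{K\subset J:\ p(z_K)\ge a\}\Big|\le C\,|J|\,\frac{p(z_J)}a.
\end{equation}

The next lemma is a variant of Marshall's construction \cite{Ma}.

\begin{lem}\label{lem:contour}
Let $p\in\HH$ have nontangential limit $0$ a.e., and let $\eps>0$. Then there exist:

{\rm (a)} a relatively closed set $\Omega\subset\D$ with $\{p>\eps\}\subset\Omega\subset\{p\ge c\eps\}$, such that $\D\cap\partial\Omega$ is Carleson;

{\rm (b)} a Carleson family $\J$ with $c\eps\le p(z_J)\le\eps$ for $J\in\J$, such that $\sum_{\J}t(z,z_J)\ge c$ whenever $p(z)>\eps$;

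{\rm (c)} an inner function $\beta$ with $|\beta|<\frac12$ on $\{p>\eps\}$ and $\Phi_\beta\le Cp/\eps$ on $\D$.

The Carleson constants are absolute.
\end{lem}

\begin{proof}
Let $\kappa$ be a Harnack constant for the union of two adjacent boxes $\ov R_J$, and let $L$ be a large absolute constant. Color $J$ black if $p(z_J)>\eps/\kappa$, and white if $p(z_J)<\eps/(L\kappa)$. Otherwise give $J$ the color of its parent (black, if $J=\T$).

Suppose $J$ is white and its parent is black. By \eqref{eqn:max}, the black subarcs of $J$ cover at most half of it. Hence the arcs at which the color changes form a Carleson family. Let $\Omega$ be the union of $\ov R_J$ over black $J$. Its boundary lies in the union of the $\partial Q_J$ over that family, and this gives (a).

Let $\J$ consist of the white arcs with black parents. Almost every point of a black arc $I$ lies in some $J\in\J$ with $J\subset I$, and this gives (b). For (c), take a fixed power of the Blaschke product with zeros $z_J$, $J\in\J$, and use (b) and \eqref{eqn:weak}.
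\end{proof}

\begin{lem}\label{lem:mass}
Let $p\in\HH$ be bounded, and let $\delta>0$. There is a relatively closed Carleson set $\Gamma\subset\D$ whose hitting time $T$ satisfies $p(z)\le\E_z\,p(W_T)+\delta$ for all $z\in\D$.
\end{lem}

\begin{proof}
Assume $p\le1$. Let $\nu$ be the Riesz measure of $p$, and put $\nu_K=\nu(R_K)$. The Green potential of $\nu$ is at most $1$, so $\sum_{K\subset I}\nu_K|K|\le C|I|$. Harnack's inequality and Jensen's formula give $\nu\{\rho(z,\cdot)<r\}\le Cr$ for $r\le\frac14$.

Fix $\eta>0$. Call $\T$ a stopping arc. Given a stopping arc $I$, the next stopping arcs are the maximal $J\subsetneq I$ with $\sum_{J\subset K\subsetneq I}\nu_K>\eta$. The stopping arcs form a Carleson family with constant $1+C/\eta$. Let $\Gamma$ be the union of the sets $\ov R_J\cup(\D\cap\partial Q_J)$ over this family. It is a Carleson set.

Let $z\notin\Gamma$, and let $G$ be the component of $\D\setminus\Gamma$ containing $z$. Along any chain of arcs $K$ whose boxes $R_K$ meet $G$, the $\nu_K$ sum to at most $\eta$. So $(1-|w|)\,d\nu|_G$ is a Carleson measure of norm at most $C\eta$, and $\int_Gt(z,w)\,d\nu(w)\le C\eta$. Consequently,
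$$p(z)-\E_z\,p(W_T)\le\int_G\log\frac1{\rho(z,w)}\,d\nu(w)\le C\eta+C\int_0^{1/4}\min(\eta,r)\,\frac{dr}r,$$
which is less than $\delta$ for small $\eta$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} (necessity) and Theorem \ref{thm:count}}

\noindent{\it Proof of the necessity in Theorem \ref{thm:main}.} Suppose (P) fails for $f$, $\eps$, $\Lambda$ and $K_n$, and let $y_0\in M(B)$ lie in the closure of $\bigcup K_n$. The functions $\ov u_0h$, with $u_0$ inner and $h\in H^\infty$, are dense in $L^\infty$. After decreasing $\eps$, we may thus assume that $f=\ov u_0$. Fix a small $\eta>0$, depending only on $\eps$.

We use three classical facts from \cite[Chapters VII and X]{G}. An interpolating sequence splits into finitely many sequences whose uniform separation constants are as close to $1$ as we wish (Hoffman). Their interpolation constants are then close to $1$ (Earl). Finally, if $\{z_\alpha\}$ has interpolation constant $M$, there are $f_\alpha\in H^\infty$ with $f_\alpha(z_\gamma)=\delta_{\alpha\gamma}$ and $\sum|f_\alpha|\le M$ (P.~Beurling).

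Passing to one piece of such a splitting, we may assume that $\Lambda=\{z_\alpha\}$, with $|z_1|\le|z_2|\le\cdots$, satisfies $\sum|f_\alpha|\le1+\eta^4$, and that $1-|z_1|$ and $\sup_\alpha\sum_{\gamma\ne\alpha}t(z_\alpha,z_\gamma)$ are as small as needed. Each $K_n$ lies in the closure of a $B$-remote subset of $\Lambda$. Making these subsets disjoint, we obtain disjoint $B$-remote sets $S_n\subset\Lambda$ and a net $x\to y_0$ with
\begin{equation}\label{eqn:net}
x\in\ov S_m,\qquad m=m(x)\to\infty,\qquad d_x(\ov u_0,B)\ge\eps.
\end{equation}
The Blaschke product $\beta_n$ with zeros $S_n$ vanishes in $\M$ exactly on $\ov S_n$, so $\beta_n\in I(B)$.

\smallskip{\it Step 1: localization.} We construct $g_n\in B$ and disjoint measurable sets $E_m\subset\T$ such that $\sum|g_n|\le2$, $\mu_x(E_m)\ge1-\eta$ for $x\in\ov S_m$, and
\begin{equation}\label{eqn:onE}
g_n=0\ \ (n>m),\qquad\big|g_m-1-\tfrac14\ov\beta_m\big|+\sum_{n<m}|g_n|\le4\eta\qquad\text{on }E_m.
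\end{equation}

Let $L=L(\eta)$ be large. Let $\psi_\alpha:\T\to[0,1]$ equal $1$ on the arc of length $L(1-|z_\alpha|)$ centered at $z_\alpha/|z_\alpha|$, vanish off the doubled arc, and be linear in between. Put $S_n^*=S_1\cup\dots\cup S_n$ and
$$\theta_n=\sum_{z_\alpha\in S_n}\psi_\alpha\prod_{\gamma>\alpha,\ z_\gamma\in S_n^*}(1-\psi_\gamma).$$
At almost every point only finitely many $\psi_\gamma$ are nonzero. The expression for $\theta_n$ takes values in $[0,1]$ and is affine in each $\psi_\gamma$, so it is $1$-Lipschitz in each of them.

We check that $\theta_n\in B$. Given $z\in\D$ and $L'>1$, let $I$ be the arc of length $L'(1-|z|)$ centered at $z/|z|$, so that $\mu_z(\T\setminus I)\le C/L'$. If $|z_\gamma|<|z|$, the oscillation of $\psi_\gamma$ on $I$ is at most $C_{L,L'}\,t(z,z_\gamma)$. Moreover,
\begin{equation}\label{eqn:bump}
\mu_z(\supp\psi_\gamma)\le C_L\,t(z,z_\gamma)\qquad\text{if }|z_\gamma|\ge|z|.
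\end{equation}
As $z\to M(B)$, we have $|\beta_1\cdots\beta_n(z)|\to1$, and hence $\sum_{S_n^*}t(z,z_\gamma)\to0$. Since $L'$ is arbitrary, $\Phi_{\theta_n}(z)\to0$. Lemma \ref{lem:member} now gives $\theta_n\in B$.

Put $A_n=\sum_{z_\alpha\in S_n}f_\alpha$ and $g_n=\theta_nA_n(1+\frac14\ov\beta_n)$, and let
$$E_m=\{\theta_m=1,\ \ \theta_n=0\text{ for all }n>m,\ \ |A_m-1|<\eta\}.$$
These sets are disjoint. The bound on $\sum|g_n|$ and \eqref{eqn:onE} follow from $\sum|A_n|\le1+\eta^4$. Let $z_\alpha\in S_m$. The conditions on the $\theta_n$ hold wherever $\psi_\alpha=1$ and $\psi_\gamma=0$ for all $\gamma>\alpha$. By \eqref{eqn:bump} and our choices, this fails on a set of $\mu_{z_\alpha}$-measure at most $\eta/2$. Since $A_m(z_\alpha)=1$, we also have $\|A_m-1\|_{z_\alpha}^2\le3\eta^4$. So $\mu_{z_\alpha}(E_m)\ge1-\eta$, and the bound extends to $\ov S_m$ by continuity. Here and below, $E_m$ is also viewed as a clopen subset of $X$.

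\smallskip{\it Step 2: a function at distance at most $1$ from $B$.} By Lemma \ref{lem:axler}, there is an inner multiple $u$ of $u_0$ such that
\begin{equation}\label{eqn:udiv}
u\,\chi_{E_m}\ov u_0^{\,k}\in H^\infty+C\qquad\text{for all }m,k.
\end{equation}
Let $\kappa_n(w)=((1-w)/2)^{1/n}$, and choose $r_n\in(0,1)$ with $r_n\to1$ and $\kappa_n(r_n)\le1/n$. Put
$$u_n=\frac{r_n-u}{1-r_nu},\qquad k_n=\frac{\kappa_n(u)-\kappa_n(r_n)}{u_n}.$$
Then $k_n\in H^\infty$ and $|k_n|\le2$. Define
$$F_N=\sum_m\chi_{E_m}\ov u_m-\frac14\sum_{n>N}g_nk_n\qquad(N\ge0).$$
Clearly $F_0-F_N\in B$. We have $|F_N|\le1$ off $\bigcup E_m$, and also on $E_m$ if $m\le N$.

Let $m>N\ge1$, and put $a=|\kappa_m(u)|\in[0,1]$. Then $u_mk_m=a+O(1/N)$, while $|k_n|\le a+1/N$ for $N<n<m$. By \eqref{eqn:onE}, on $E_m$ we have
$$u_mF_N=1-\tfrac14a\xi+O(1/N),\qquad\text{where }|\xi-1|\le\tfrac14+4\eta\le1.$$
Thus $\|F_N\|_\infty\le1+O(1/N)$, and so $\dist(F_0,B)\le1$.

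\smallskip{\it Step 3: there is no best approximant.} Suppose $G\in B$ and $\|F_0-G\|_\infty\le1$. Then $\|G\|_\infty\le3$. Fix $m$ and put
$$g=G+\frac14\sum_{n\le m}g_nk_n\in B.$$
On $E_m$ we have $|\ov u_m-g|\le1$, that is, $|g|^2\le2\re(u_mg)$. Dividing by $|1-r_mu|^2$, we get
\begin{equation}\label{eqn:force}
\frac{\chi_{E_m}|g|^2}{|1-r_mu|^2}\le-2\re\frac{u\,\chi_{E_m}\,g}{(1-r_mu)^2}.
\end{equation}
By \eqref{eqn:udiv}, the last fraction is divisible in $B$ by every power of $u_0$. It therefore vanishes at each $y\in M(B)$ with $|u_0(y)|<1$. For such $y$, \eqref{eqn:force} shows that $\chi_{E_m}g=0$ on $\supp\mu_y$.

Let $x$ and $m$ be as in \eqref{eqn:net}, and take $\lambda$ from Lemma \ref{lem:member}(b). Since $\int(1-|u_0(y)|^2)\,d\lambda\ge\eps^2$, the points $y$ just considered have $\lambda$-measure at least $\eps^2$. Hence the closed set $\{\chi_{E_m}g=0\}\subset X$ has $\mu_x$-measure at least $\eps^2$.

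Next, $|u(x)|^2\le|u_0(x)|^2\le1-\eps^2$. So the distribution of $u$ under $\mu_x$, which is harmonic measure at $u(x)$, has a uniformly bounded density. It follows that $\|k_m-1\|_x\to0$ along the net. Also, the members of $I(B)$ are constant on $\supp\mu_{y_0}$. Hence there is $h\in H^\infty$ with $\|h\|_\infty\le4$ and $\|G-h\|_x<\eta^2$ for all $x$ near $y_0$.

Combining these facts with \eqref{eqn:onE}, we find that, far enough along the net, the $H^\infty$ function
$$1+4\beta_m(4h+1)$$
has modulus at most $C\eta$ on a set of $\mu_x$-measure at least $\eps^2/2$. Its norm is at most $69$, and its value at $x$ is $1$. Jensen's inequality gives $0\le\frac12\eps^2\log(C\eta)+\log69$, which is false for small $\eta$. \qed

\bigskip\noindent{\it Proof of Theorem \ref{thm:count}.} We show that (P) fails. The algebra $B$ is generated by $A$ and the conjugates of inner functions $b_1,b_2,\dots$, where we may assume $b_1\notin I(A)$. The function $p=\sum2^{-j}\Phi_{b_j}$ is continuous on $\M$, and $M(B)=M(A)\cap\{p=0\}$.

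By Lemma \ref{lem:axler}, there is an inner $u$ such that $u\ov a\in A$ for every finite product $a$ of the $b_j$. Each $u\ov ag$ with $g\in A$ is then divisible in $A$ by all powers of every $b_j$. So, for $x\in M(A)\setminus M(B)$, the measure $\mu_x$ annihilates $uB$, and $d_x(\ov u,B)=1$. It thus suffices to find an interpolating sequence $\Lambda$ and points $x_n\in\ov\Lambda\cap M(A)$ with $0<p(x_n)\le1/n$.

Take disjoint arcs $I_n\subset\T$ and put $q_n=\chi_{I_n}\circ b_1$, so that $\sum q_n\le1$. No Frostman shift of $b_1$ is invertible in $A$, so $b_1$ takes every value in $\D$ on $M(A)$. We can therefore choose $x_n'\in M(A)$ with $|b_1(x_n')|<1$ and with $q_n(x_n')$ as close to $1$ as we wish.

Apply Lemma \ref{lem:contour}(b) to $p$ with some $\eps<\min(p(x_n'),1/n)$. Let $\Lambda_n$ consist of the resulting points $z_J$ with $q_n(z_J)\ge\frac12$. By \eqref{eqn:weak}, applied to $1-q_n$, we still have $\sum_{\Lambda_n}t(z,z_J)\ge c/2$ for $z$ near $x_n'$. So the Blaschke product with zeros $\Lambda_n$ has modulus less than $1$ at $x_n'$ and is not invertible in $A$. It must vanish at some $x_n\in\ov\Lambda_n\cap M(A)$, and then $0<p(x_n)\le1/n$. Finally, \eqref{eqn:weak} gives
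$$\sum_n\sum_{\Lambda_n}t(z,z_J)\le C\sum_nq_n(z)\le C,\qquad z\in\D.$$
Hence the separated sequence $\Lambda=\bigcup\Lambda_n$ is interpolating. \qed

\section{Proofs of Theorem \ref{thm:local} and Theorem \ref{thm:main} (sufficiency)}

\noindent{\it Proof of Theorem \ref{thm:local}.} The condition is necessary by the Chang--Marshall theorem. Assume that it holds. For $s\in\U$, put
$$e_s(z)=\sup_{i\ge1}\Big(i+\frac1i\log d_z\big(b_i(f-s)\big)^2\Big)^+,$$
so that \eqref{eqn:local} means $e_s(z)=0$.

\smallskip{\it Claim.} Given $\eta,\eps>0$, there are $b\in I(A)$ and $\theta>0$ with the following property. If $\Phi_b(z_J)\le\theta$ and $e_s(z_J)<1$, then $d_{z_J}(f-s)^2\le\eps$, and the arcs $K\subset J$ with $e_s(z_K)>e_s(z_J)+\eta$ cover a set of measure at most $\eps|J|$.

To see this, take $b=b_{l+1}$ with $l$ large. Since $e_s(z_J)<1$, we have $d_{z_J}(b(f-s))^2\le e^{-l^2-l}$. For small $\theta$, \eqref{eqn:mult} then gives $d_{z_J}(f-s)^2\le3e^{-l^2-l}$. The terms of $e_s(z_K)$ with $i\le l$ vanish unless $d_{z_K}(f-s)^2>e^{-l^2}$. A term with $i>l$ grows by $\eta$ only if $d(b_i(f-s))^2$ grows by the factor $e^{\eta i}$. By \eqref{eqn:max}, the measure in question is at most $C(e^{-l}+\sum_{i>l}e^{-\eta i})|J|$. This proves the claim.

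\smallskip For each dyadic $J$, choose $s_J\in\U$ with $e_{s_J}(z_J)=0$. We attach to $J$ a {\it state} $(s,s',a)\in\U\times\U\times[0,1)$. The state of $\T$ is $(s_\T,s_\T,0)$. If the parent of $J$ has state $(s,s',a)$, put
$$a^*=\max\{a,\ 2e_{s'}(z_J),\ 2e_s(z_J)-1\}.$$
If $a^*<1$, the state of $J$ is $(s,s',a^*)$. Otherwise we say that a {\it change} occurs at $J$. The state of $J$ is then $(s',s_J,(2e_{s'}(z_J)-1)^+)$ if $e_{s'}(z_J)<1$, and $(s_J,s_J,0)$ if not. In all cases, the state $(s,s',a)$ of $J$ satisfies
\begin{equation}\label{eqn:state}
\max\{2e_{s'}(z_J),\ 2e_s(z_J)-1\}\le a<1.
\end{equation}
Put $v_J=(1-a)s+as'$. Let $w_N\in\U$ be equal to $v_K$ on each arc $K$ of length $2^{-N}$.

Fix $\eta<\frac14$ and $\eps<1$, and take $b,\theta$ from the claim. Let $J$ have state $(s,s',a)$, with $\Phi_b(z_J)\le\eps\theta$ and $|J|\ge2^{-N}$. By \eqref{eqn:state} and the claim, $d_{z_J}(f-v_J)^2\le\eps$. We assert that
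\begin{equation}\label{eqn:stable}
|w_N-v_J|\le8\eta\quad\text{on $J$, off a set of measure }C\eps|J|.
\end{equation}
Discard the subarcs $K$ where $e_s$ or $e_{s'}$ has grown by more than $\eta$, and those with $\Phi_b(z_K)>\theta$. In each remaining maximal arc $J'\subsetneq J$ at which a change occurs, discard also the subarcs $K$ with $e_{s_{J'}}(z_K)>\eta$. By the claim and \eqref{eqn:max}, we have discarded measure at most $C\eps|J|$.

Follow a chain of surviving arcs down from $J$. Until a change occurs, the third entry of the state stays in $[a,a+2\eta]$. If a change occurs at $J'$, then $a\ge1-2\eta$, and all later states have the form $(s',s_{J'},a')$ with $a'\le2\eta$. In that case both $v_J$ and $w_N$ are within $4\eta$ of $s'$. This proves \eqref{eqn:stable}.

Now carry out the construction in each of the $2^N$ grids obtained by rotating through multiples of $2\pi2^{-N}$, and average the resulting functions $w_N$. Let $w\in\U$ be a weak-star cluster point of these averages.

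Fix a large $L$ and let $z$ be near $M(A)$, so that $|z|$ is near $1$. In each grid take the arc $J$ containing $z/|z|$ with $L\le|J|/(1-|z|)<2L$. The hyperbolic distance from $z$ to $z_J$ is bounded in terms of $L$. By Harnack's inequality, $\Phi_b(z_J)\le\eps\theta$ in all the grids once $z$ is near enough to $M(A)$. Then
$$d_z(f-w_N)\le d_z(f-v_J)+\|w_N-v_J\|_z\le C_L\sqrt\eps+8\eta+2\mu_z(\T\setminus J)^{1/2}.$$
For large $N$, the average of $\mu_z(\T\setminus J)$ over the grids is at most $CL^{-1/2}$. Since $d_z$ is convex and weak-star lower semicontinuous,
$$\limsup_{z\to M(A)}d_z(f-w)\le C_L\sqrt\eps+8\eta+CL^{-1/4}.$$
The function $w$ does not depend on $\eps$, $\eta$ or $L$, so the left side is $0$. By Lemma \ref{lem:member}, $f-w\in A$. \qed

\subsection*{Construction of local solutions}
Fix $B$ and $f\in L^\infty$. A {\it system of approximants} consists of the following data:
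\begin{itemize}
\item a partition of $\D$ into $B$-remote sets $D_0,D_1,\dots$, each a union of boxes $R_J$;
\item a Borel map $z\mapsto s_z\in\U$ which takes finitely many values on each $D_n$ and satisfies $d_z(f-s_z)\le1/n$ for $z\in D_n$, $n\ge1$;
\item an inner function $u$, given by Lemma \ref{lem:axler} for the countably many functions $f-s_z$.
\end{itemize}
For $a\in I(B)$, let $\Omega(a)$ be the set of Lemma \ref{lem:contour}(a) for $p=\Phi_a$ and $\eps=1/32$. It is $B$-remote, its interior contains $\{|a|\le\frac12\}$, and $\Phi_a\le1/32$ on its boundary in $\D$. Let $\sigma(a)$ be the hitting time of that boundary. For paths starting in $\Omega(a)$, we have $\sigma(a)<\tau$ a.s.

\begin{prop}\label{prop:path}
Suppose we are given a system of approximants, a Douglas algebra $A\supset B$, a function $v\in\U$, and a relatively closed set $\Gamma\subset\D$ with hitting time $T$. Assume the following.

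{\rm (i)} As $z\to M(A)$, we have $V_z(f-v,T)\to0$ and
$$\E_z\big[\,|s_{W_T}(W_T)-v(W_T)|^2;\ 0<T<\tau\big]\to0.$$

{\rm (ii)} There are $a_n\in I(B)$ with $d_z(a_n\ov u)^2\le1/16$ for $z\in\Gamma\cap D_n$.

{\rm (iii)} Given $\eta>0$ and $a_n\in I(B)$ with $|a_n|\le\frac12$ on $D_n$, there are $\beta\in I(A)$ and $a_n'\in I(B)$ such that, for all $n$ and all $z\in\Gamma\cap D_n$,
$$\E_z\big[d_{W_\sigma}(a_n'\ov u)^2;\ |\beta(W_\sigma)|\ge\tfrac12\big]\le\eta,\qquad\text{where }\sigma=\sigma(a_n).$$

Then $f\in A+\U$.
\end{prop}

\begin{proof}
Conditions (ii) and (iii) persist when the functions $a_n$ and $a_n'$ that they provide are replaced by multiples. Take $a_{n,1}$ as in (ii), with $|a_{n,1}|\le\frac12$ on $D_n$. Given the $a_{n,j}$, apply (iii) with $\eta=4^{-j-2}$ to get $\beta_j$ and $a_{n,j+1}$. Arrange also that $|a_{n,j+1}|\le\frac12$ on $\Omega(a_{n,j})$.

\smallskip{\it The procedure.} We let the Brownian path carry a label in $\U$, which changes in cycles. A cycle begins with the label $v$. When the path hits $\Gamma$, say at $w\in D_n$, the label becomes $s_w$. We then inspect the path at the subsequent times $\sigma_j=\sigma(a_{n,j})$, $j=1,2,\dots$, and act as follows:
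\begin{itemize}
\item if $|u(W_{\sigma_j})|\ge\frac12$, we {\it settle}: the label $s_w$ is kept forever;
\item if $|u(W_{\sigma_j})|<\frac12$ and $|\beta_j(W_{\sigma_j})|<\frac12$, we {\it reset}: a new cycle begins;
\item otherwise we go on to $\sigma_{j+1}$.
\end{itemize}
Let $G_j$ be the event that the $j$th inspection takes place and finds $|u|<\frac12$. On $G_j$, \eqref{eqn:mult} gives $d_{W_{\sigma_j}}(a_{n,j}\ov u)\ge\frac{\sqrt3}2-\frac14>\frac12$. The squares of these local distances are superharmonic, so (ii) and (iii) yield
\begin{equation}\label{eqn:alive}
\PP_w(G_j)\le4^{-j}.
\end{equation}
Hence each cycle has a.s. finitely many inspections, and the probability of at least $k$ resets is at most $4^{-k}$.

Start the path at $z$. Let $Y$ be the value of the final label at $W_\tau$, and define $s\in\U$ by $s(W_\tau)=\E_z[Y\,|\,W_\tau]$. We show that for each $\delta>0$ there is $b\in I(A)$, independent of $z$, with
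\begin{equation}\label{eqn:goal}
d_z\big(b(f-s)\big)\le C\delta.
\end{equation}
Here and in the rest of this proof, $C$ depends only on $\|f\|_\infty$. As $s$ does not depend on $\delta$, Theorem \ref{thm:local} will then finish the proof.

\smallskip{\it Choice of $b$.} Fix $n_0\ge1/\delta$ and $j_0$ with $2^{-j_0}\le\delta$. Choose $\gamma\in I(A)$ so that both quantities in (i) are at most $\delta^2$ on $\{|\gamma|\ge\frac12\}$. Choose $b_0\in I(A)$ with $|b_0|\le\delta$ on the finitely many $A$-remote sets
$$\{|\gamma|\le\tfrac12\},\qquad\{|\beta_j|\le\tfrac12\}\ \ (j\le j_0),\qquad\Omega(a_{n,j_0})\ \ (n<n_0).$$
Put $b(\zeta)=\zeta^kb_0(\zeta)$. We take $k$ so large that
\begin{equation}\label{eqn:settle}
|\cov_{w'}(h,b\ph)|\le\delta\|\ph\|_{w'}\qquad(\ph\in H^\infty,\ w'\in\D,\ |u(w')|\ge\tfrac12)
\end{equation}
for each of the finitely many functions $h=f-s_w$ with $w\in D_n$, $n<n_0$. This is possible. For $|w'|>r$, with $r$ near $1$, the inequality holds by the choice of $u$. For $|w'|\le r$, the products of $h-h(w')$ with the Poisson kernel at $w'$ form a compact subset of $L^2(\T)$, so it holds for large $k$.

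\smallskip{\it Proof of \eqref{eqn:goal}.} Let $\ph\in H^\infty$ with $\ph(z)=0$. Put $F=b\ph$ and $N(w)=\|\ph\|_w$. Then $|\ph|\le N$ on $\D$, and $N(W_t)^2$ is a martingale. Let $0=S_0\le S_1\le\cdots$ be the times at which the successive labels are adopted, with $S_i=\tau$ if there is no $i$th label. Let $h_i$ be $f$ minus the $i$th label. The strong Markov property and the identity $(hF)(w)=h(w)F(w)+\cov_w(h,F)$ give
\begin{align*}
\int(f-s)F\,d\mu_z={}&\sum_{i\ge1}\E_z\big[(h_i-h_{i-1})(W_{S_i})\,F(W_{S_i});\ S_i<\tau\big]\\
&+\sum_{i\ge0}\E_z\big[\cov_{W_{S_i}}(h_i,F)-\cov_{W_{S_{i+1}}}(h_i,F);\ S_i<\tau\big].
\end{align*}
We call these the {\it switching} terms and the {\it running} terms. We estimate them cycle by cycle, restarting the clock at each change of label.

(a) Consider the period with label $v$, starting at a point $w_0$. Let $T'$ be the smaller of $T$ and the hitting time of $\{|\gamma|\ge\frac12\}$. If $T'>0$, then $|b(W_{T'})|\le\delta$. Split the running term at $T'$ and apply \eqref{eqn:run} to both parts, using (i) for the second. This bounds it by $C\delta N(w_0)$. The switching term at $T$ obeys the same bound on $\{0<T=T'\}$, because $b$ is small there, and on $\{T>T'\}$, by (i). If $T=0$, this term vanishes in the first cycle, since $F(z)=0$. In later cycles we count it with the preceding reset.

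(b) Consider the period with label $s_w$, starting at $w\in\Gamma\cap D_n$. A reset at $\sigma_j$, together with a possible immediate switch in the next cycle, contributes at most $4|F(W_{\sigma_j})|$. For $j\le j_0$ we have $|b(W_{\sigma_j})|\le\delta$. Resets with $j>j_0$ have total probability at most $\delta^2$, by \eqref{eqn:alive}. So the expected contribution is at most $C\delta N(w)$.

(c) It remains to treat the running term of the period in (b). If $n\ge n_0$, it is at most $d_w(f-s_w)N(w)\le\delta N(w)$, by \eqref{eqn:run}. Let $n<n_0$, and let $S$ be the earliest of $\sigma_{j_0}$ and the time of settling or resetting. Since $W_S\in\Omega(a_{n,j_0})$, the part up to $S$ is at most $C\delta N(w)$, by \eqref{eqn:run}. The part after $S$ is zero if we reset at $S$, and it is controlled by \eqref{eqn:settle} if we settle at $S$. The remaining event lies in $G_{j_0}$ and has probability at most $\delta^2$, so it contributes at most $C\delta N(w)$ by the Cauchy--Schwarz inequality.

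Thus a cycle starting at $w_0$ contributes at most $C\delta N(w_0)$. By the Cauchy--Schwarz inequality again, the cycle that follows the $k$th reset contributes at most $C\delta2^{-k}N(z)$ in total. Summing over $k$ and taking the supremum over $\ph$, we obtain \eqref{eqn:goal}.
\end{proof}

Condition (P) will be used only through the following consequence.

\begin{lem}\label{lem:P}
Suppose $B$ satisfies {\rm (P)}. Let $\Gamma$ be a Carleson set, let $K_n\subset\D$ be $B$-remote sets, and let $h\in L^\infty$ and $\eta>0$. Then there are $\beta,a_n\in I(B)$ such that $d_z(a_nh)^2\le\eta$ on $\Gamma\cap K_n\cap\{|\beta|\ge\frac12\}$ for every $n$.
\end{lem}

\begin{proof}
Let $K_n^*$ be the closure of $\{z_J:R_J\cap\Gamma\cap K_n\ne\emptyset\}$. These sets lie in the closure of one interpolating sequence, and they are $B$-remote by Harnack's inequality. Let $\eps>0$. By (P), there is $\beta_0\in I(B)$ with $|\beta_0|<\frac12$ on all the compact sets $\{x\in K_n^*:d_x(h,B)\ge\eps\}$. On $K_n^*\cap\{|\beta_0|\ge\frac12\}$ we thus have $\inf_{a\in I(B)}d_x(ah)<\eps$. By compactness and \eqref{eqn:mult}, a single $a_n$ serves for this whole set. Now take $\eps$ small, let $\beta$ be a high power of $\beta_0$, and pass from $z_J$ to $R_J$ by Harnack's inequality.
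\end{proof}

\noindent{\it Proof of the sufficiency in Theorem \ref{thm:main}.} Assume (P), and let $\dist(f,B)=1$. We must show that $f\in B+\U$. We apply Proposition \ref{prop:path} twice. The first application solves the problem in a larger algebra $A$. Its solution then serves as the function $v$ in the second application.

\smallskip{\it Step 1: the larger algebra.} For $\lambda\in\mathbb Q+i\mathbb Q$, put
$$L_\lambda(z)=\inf\{\re\lambda s(z)+d_z(f-s)^2:\ s\in\U\},\qquad z\in\D.$$
Then $L_\lambda+|\lambda|$ is a bounded member of $\HH$. Apply Lemma \ref{lem:mass} to each of these functions with each $\delta=1/k$. Let $\Gamma^1\subset\Gamma^2\subset\cdots$ be Carleson sets such that each of the sets so obtained lies in some $\Gamma^m$. Put
$$\Sigma=M(B)\cap\bigcup_m\ov{\Gamma^m}.$$
Let $A$ be generated by $H^\infty$ and the conjugates of all inner functions that have modulus $1$ on $\Sigma$. Then $A\supset B$ and $\Sigma\subset M(A)$. We claim the following.

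\smallskip $(*)$ {\it Given $B$-remote sets $K_1,K_2,\ldots\subset\D$, $h\in L^\infty$ and $\eta\in(0,\frac34)$, there are $\beta\in I(A)$ and $a_n\in I(B)$ such that $d_z(a_nh)^2\le\eta$ on $K_n\cap\{|\beta|\ge\frac12\}$ for every $n$.}

\smallskip Put $k_0=1$, and choose $k_n\in I(B)$ divisible by $zk_{n-1}$, with $|k_n|\le\frac12$ on $K_n$. The $B$-remote sets $K_n'=\{z:\Phi_{k_n}(z)\ge1/n\}$ increase to $\D$. Apply Lemma \ref{lem:P} to each $\Gamma^m$ and take finite products. This gives $\beta_m,a_n\in I(B)$ such that $a_n$ divides $a_{n+1}$ and
$$d_z(a_nh)^2\le1/m\quad\text{on }\Gamma^m\cap K_n'\cap\{|\beta_m|\ge\tfrac12\},\qquad n\ge m.$$
The function
$$p(z)=\inf_{n\ge1}\big\{\Phi_{k_{n-1}}(z)+d_z(a_nh)^2\big\}$$
belongs to $\HH$ and has nontangential limit $0$ a.e.

As $z\to M(B)$ within $\Gamma^m$, the least $n$ with $z\in K_n'$ tends to infinity, and eventually $p(z)\le1/(n-1)+1/m$. Since the $\Gamma^m$ increase, in fact $p(z)\to0$. Take $\beta$ from Lemma \ref{lem:contour}(c) with $\eps=\eta$. Then $|\beta|=1$ on $\Sigma$, so $\beta\in I(A)$. For $z\in K_n$ we have $p(z)\ge\min\{\frac34,d_z(a_nh)^2\}$. So $d_z(a_nh)^2>\eta$ forces $|\beta(z)|<\frac12$, and $(*)$ follows.

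Since $\dist(f,B)=1$, there are $s_n\in\U$ with $\dist(f-s_n,B)<1/n$. Put $s_0=0$ and $c_0=1$. Choose $c_n\in I(B)$, divisible by $zc_{n-1}$, with $d_z(f-s_n)<1/n$ on $\{|c_n|\ge\frac12\}$. Let
\begin{equation}\label{eqn:Dn}
D_n=\bigcup\big\{R_J:\ n\text{ is the largest index with }R_J\subset\{|c_n|\ge\tfrac12\}\big\}.
\end{equation}
These sets are $B$-remote by Harnack's inequality. With $s_z=s_n$ on $D_n$, we obtain a system of approximants.

Apply $(*)$ to the sets $D_n$, with $h=\ov u$ and $\eta=1/16$, and put $\Gamma=\D\cap\{|\beta|\ge\frac12\}$. Then (ii) of Proposition \ref{prop:path} holds. Condition (i) holds with $v=0$, since $T=0$ near $M(A)$. Condition (iii) follows from $(*)$, applied to the sets $\Omega(a_n)$. We conclude that there is $v\in\U$ with $f-v\in A$. In particular,
\begin{equation}\label{eqn:onSigma}
d_y(f-v)=0\qquad\text{for }y\in\Sigma.
\end{equation}

\smallskip{\it Step 2: local solutions with the same mean as $v$.} We show that for each $y\in M(B)$ and each $n\ge1$ there is $s\in\U$ with
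\begin{equation}\label{eqn:mean}
d_y(f-s)<1/n\qquad\text{and}\qquad|s(y)-v(y)|<1/n.
\end{equation}
Let $T$ be the hitting time of the set chosen in Step 1 for $\lambda$ and $k$. By definition, $L_\lambda(w)-\re\lambda v(w)\le d_w(f-v)^2$ on $\D$. Since $v$ is harmonic, it follows that
$$L_\lambda(z)-\re\lambda v(z)\le\frac1k+\E_z\,d_{W_T}(f-v)^2.$$
By \eqref{eqn:onSigma}, the part of any $\Gamma^m$ where $d_w(f-v)$ exceeds a given positive number is $B$-remote. So the expectation tends to $0$ as $z\to M(B)$, by \eqref{eqn:hit}. Consequently,
\begin{equation}\label{eqn:Llim}
\limsup_{z\to y}L_\lambda(z)\le\re\lambda v(y).
\end{equation}

For $\ph\in H^\infty$ and $s\in\U$, we have
\begin{align*}
-\int|\ph|\,d\mu_z&\le\re\int s\ph\,d\mu_z\\
&\le\re\big[s(z)\ph(z)+\cov_z(f,\ph)\big]+d_z(f-s)^2+\tfrac14\|\ph\|_\infty^2.
\end{align*}
Take the infimum over $s$, let $z\to y$, and use \eqref{eqn:Llim} with $\lambda$ tending to $\ph(y)$. The term $\frac14\|\ph\|_\infty^2$ can then be removed by scaling $\ph$ down, since the other terms are homogeneous of degree one. The result is
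\begin{equation}\label{eqn:dual}
-\int|\ph|\,d\mu_y\le\re\big[v(y)\ph(y)+\cov_y(f,\ph)\big],
\end{equation}
and this extends to all $\ph\in H^2(\mu_y)$.

Let $Q$ be the orthogonal projection of $L^2(\mu_y)$ onto $\ov{H^2_0(\mu_y)}$, and consider the convex set $\{(s(y),Qs):s\in\U\}$ in $\C\oplus\ov{H^2_0(\mu_y)}$. Every continuous real-linear functional on this space has the form $(\xi,g)\mapsto\re[\xi\ph(y)+\cov_y(g,\ph)]$ with $\ph\in H^2(\mu_y)$. Its infimum over our set is $-\int|\ph|\,d\mu_y$. By \eqref{eqn:dual} and the Hahn--Banach theorem, $(v(y),Qf)$ lies in the closure of the set. This is \eqref{eqn:mean}.

\smallskip{\it Step 3: the second application.} By \eqref{eqn:mean} and compactness, for each $n\ge1$ there are $c_n\in I(B)$ and a finite subset of $\U$ which contains, for every $z$ with $|c_n(z)|\ge\frac12$, a function satisfying \eqref{eqn:mean} at $z$. We take $c_0=1$ and $c_n$ divisible by $zc_{n-1}$, and define $D_n$ by \eqref{eqn:Dn}. This gives a new system of approximants, with a new $u$, for which
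\begin{equation}\label{eqn:match}
|s_z(z)-v(z)|<1/n\qquad(z\in D_n,\ n\ge1).
\end{equation}

Let $\Gamma_l$ be the set of Lemma \ref{lem:mass} for $p(z)=d_z(f-v)^2$ and $\delta=1/l$. Apply Lemma \ref{lem:P} to $\Gamma_l$ and the sets $D_n$, with $h=\ov u$ and $\eta=1/(16l)$. Call the resulting functions $\beta_l$ and $a_{n,l}$. Passing to a multiple of $\beta_l$, we may assume that $\Gamma_l'=\Gamma_l\cap\{|\beta_l|\ge\frac12\}$ misses $D_0,\dots,D_l$ and the disk $|z|\le1-1/l$. Then $\Gamma=\bigcup_l\Gamma_l'$ is relatively closed. With $a_n^0=\prod_{l\le n}a_{n,l}$, we have
\begin{equation}\label{eqn:good}
d_z(a_n^0\ov u)^2\le\frac1{16\,l}\qquad\text{on }\Gamma_l'\cap D_n.
\end{equation}
We verify the hypotheses of Proposition \ref{prop:path} with $A=B$. Condition (ii) is contained in \eqref{eqn:good}.

To check (i), let $T_l$ be the hitting time of $\Gamma_l$. If $T>T_l$, the path visits the $B$-remote set $\{|\beta_l|<\frac12\}$. By superharmonicity,
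$$V_z(f-v,T)\le V_z\big(f-v,\max(T,T_l)\big)\le\frac1l+\|f-v\|_\infty^2\,\PP_z(T>T_l).$$
So $V_z(f-v,T)\to0$ as $z\to M(B)$, by \eqref{eqn:hit}. The second half of (i) follows from \eqref{eqn:match} and \eqref{eqn:hit}.

To check (iii), let $\eta$ and $a_n$ be given, and fix $l_0\ge1/\eta$. We shall take $a_n'$ divisible by $a_n^0$. The points $z\in\Gamma_l'$ with $l>l_0$ are then handled by \eqref{eqn:good} and superharmonicity. The other points of $\Gamma$ lie in the boxes $R_J$ of a Carleson family $\J$. Define $n(J)$ by $R_J\subset D_{n(J)}$. It suffices to find a Carleson set $\Gamma^*$ such that
\begin{equation}\label{eqn:star}
\PP_z\big(W_{\sigma(a_{n(J)})}\notin\Gamma^*\big)\le\eta/2\qquad(z\in R_J,\ J\in\J).
\end{equation}
Indeed, (iii) then follows from Lemma \ref{lem:P}, applied to $\Gamma^*$ and the sets $\Omega(a_n)$, with $h=\ov u$ and accuracy $\eta/2$.

Let $\Delta_J$ be the disk with center $z_J$ and radius $L|J|$, and let $2\Delta_J$ be its double. Fix $L\ge100$ so large that a path starting in $R_J$ leaves $\Delta_J$ before time $\tau$ with probability at most $\eta/4$. Let $E_J$ be the set of points of $\D\cap\Delta_J$ that lie in at most $L'$ of the disks $2\Delta_K$ with $K\in\J$ and $|K|\le|J|$.

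A path starting in $R_J$ hits such a disk $2\Delta_K$ with probability at most $C_L|K|/|J|$, as one sees by comparison with the harmonic measure of the arc $\T\cap4\Delta_K$. Since $\J$ is Carleson, these probabilities sum to at most a constant $C(L,\J)$ over the disks that meet $\Delta_J$. So for large $L'$ the path stays in $E_J$ with probability at least $1-\eta/2$. Hence \eqref{eqn:star} holds for
$$\Gamma^*=\bigcup_{J\in\J}\big(E_J\cap\partial\Omega(a_{n(J)})\big).$$

It remains to see that $\Gamma^*$ is Carleson. Fix a dyadic arc $I$, and consider the sum of $|K|$ over $K\subset I$ with $R_K\cap\Gamma^*\ne\emptyset$. Recall that the sets $\D\cap\partial\Omega(a_n)$ are Carleson with a common constant. So each $J\in\J$ with $E_J\cap Q_I\ne\emptyset$ contributes at most $C_L\min(|I|,|J|)$ to the sum. The arcs $J$ of this kind with $|J|\le|I|$ have total length at most $C(L,\J)|I|$. For those with $|J|>|I|$ we have $Q_I\subset2\Delta_J$. The definition of $E_J$, for the largest of them, then shows that there are at most $L'$ of them. Thus $\Gamma^*$ is Carleson.

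Proposition \ref{prop:path} now gives $f\in B+\U$. \qed

\section{Example: best approximation without an $M$-ideal}

Here is an algebra for which (P) holds without being vacuous. Let $\{z_j\}$ be an infinite Blaschke sequence, with Blaschke factors $e_j$. Choose positive integers $m_j\to\infty$ with $\sum m_j(1-|z_j|)<\infty$. For each sequence $k=(k_j)$ of nonnegative integers with $k_j=o(m_j)$, put $b_k=\prod e_j^{k_j}$. Let $B$ be generated by $H^\infty$ and all the $\ov b_k$.

Let $K_n$ be as in (P). These sets miss $\D$, because $B\supset C$. For each $n$ there is an admissible sequence $k^{(n)}$ with $|b_{k^{(n)}}|\le\frac12$ on $K_n$. A diagonal argument gives an admissible $k$ that eventually dominates each $k^{(n)}$. Finite Blaschke products have modulus $1$ off $\D$, so $|b_k|\le\frac12$ on all the $K_n$. Hence $B$ has the best approximation property. (For this algebra, the property can also be deduced from \cite{ABJS}, since every countable subset of $B$ lies in some $\ov b_k(H^\infty+C)$.)

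Now put $b=\prod e_j$ and $u=\prod e_j^{m_j}$, and take $x\in\M\setminus\D$ with $b(x)=0$. Every $u\ov b_k$ is divisible by $b$ in $H^\infty+C$, so $\ov u$ is orthogonal to $B$ in $L^2(\mu_x)$. Thus $d_x(\ov u,B)=1$, although $x\notin M(B)$. If $\{z_j\}$ is interpolating, then $x$ lies in its closure, and (P) is not vacuous.

It also follows that $\dist(\ov u,B)=1$, and that each best approximant $g\in B$ to $\ov u$ has $\|g\|_x=0$. Since $d_x(\ov b)=1$, the cosets of these functions $g$ do not span $B/H^\infty$. By a theorem of Holmes, Scranton and Ward \cite{HSW}, an $M$-ideal is spanned by the best approximants to any point outside it. Therefore $B/H^\infty$ is not an $M$-ideal in $L^\infty/H^\infty$.

\end{document}
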